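\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Graphs of bounded quantum chromatic number whose chromatic number is exponential in the entanglement dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study how far the chromatic number $\chi$ can exceed the quantum chromatic number, and hence all the spectral bounds that come from converting the adjacency matrix into the zero matrix.

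First, we prove that there is an absolute constant $k$ such that graphs with a quantum $k$-coloring in dimension $d$ can have chromatic number $2^{\Omega(d)}$. This is optimal up to the constant in the exponent, and it holds even for the fractional chromatic number.

Second, our graphs have only $n\le 2^{O(d^2\log d)}$ vertices. Thus the generalized {\sc Hoffman}, {\sc Ando--Lin} and inertial bounds, with arbitrary weights, are all at most $k$, while $\chi\ge\exp((\log n)^{1/2-o(1)})$. It also follows that there is a promise problem on $N$-bit inputs that entangled players solve exactly with $O(1)$ bits of communication and $O(\log N)$ shared qubits, whereas deterministic players need $N^{1/2-o(1)}$ bits.

The main ingredient is a theorem of {\sc Frankl--Wilson} type for subspaces whose dimension is proportional to that of the ambient space. Its proof combines approximation by polynomials with the geometry of numbers. We then turn these subspaces into a normalized orthogonal representation whose entries are unitary matrices.
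\end{abstract}

\section{Introduction}

A lower bound on the chromatic number has to exclude every coloring at once. Spectral bounds do this by extracting a matrix identity from a hypothetical coloring and showing that the identity is incompatible with the eigenvalues. It is natural to ask how much is lost when the coloring is replaced by the identity.

Let $G$ be a graph with $n$ vertices and adjacency matrix $A$, and let $W$ be a self-adjoint matrix with $W*A\neq0$, where $*$ is the entrywise product. Let $\mu_1\ge\ldots\ge\mu_n$ be the eigenvalues of $W*A$. Write $n^\pm$ for the numbers of positive and negative eigenvalues and $S^\pm$ for the sums of their squares. Each of
\begin{equation}\label{eq:bounds}
1+\max_{1\le m<n}\frac{\sum_{i=1}^m\mu_i}{-\sum_{i=1}^m\mu_{n-i+1}},\qquad
1+\frac{S^+}{S^-},\qquad 1+\frac{n^+}{n^-}
\end{equation}
is a lower bound on $\chi$. The first is due to {\sc Wocjan} and {\sc Elphick} \cite{WE13} and extends the {\sc Hoffman} bound. The second was conjectured in \cite{WE13} and proved by {\sc Ando} and {\sc Lin} \cite{AL15}, and the third is from \cite{EW17}. The method of \cite{WE13} is to turn a coloring into a vanishing sum of unitary conjugates of $W*A$.

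Such a sum also arises from a quantum coloring \cite{CMNSW07,MR16}. A \emph{quantum $k$-coloring in dimension $d$} consists of orthogonal projectors $P_{v,c}$ on $\C^d$, one for each vertex $v$ and each $c=1,\ldots,k$, such that
\[
\sum_{c=1}^k P_{v,c}=I\quad\mbox{for all $v$},\qquad P_{u,c}P_{v,c}=0\quad\mbox{for all adjacent $u,v$ and all $c$}.
\]
The least $k$ that is possible in some dimension is the quantum chromatic number $\chi_q$. All the bounds in (\ref{eq:bounds}) are lower bounds on $\chi_q$ (see \cite{EW19} and Section~\ref{sec:limits}). A gap between $\chi_q$ and $\chi$ is therefore a gap for all of them simultaneously.

For Hadamard graphs, $\chi$ is exponential in $\chi_q$ \cite{BCW98,BCT99,FR87}, and {\sc Lalonde} \cite{Lalonde26} has improved the base of this exponential. {\sc Cameron} et al.\ \cite{CMNSW07} asked whether $\chi$ is bounded by any function of $\chi_q$. Very recently {\sc Ciardo} and {\sc Mottet} \cite{CM26} showed that it is not, even when $\chi_q=3$. Their theorem is qualitative, and is proved by passing the magic square through a long chain of reductions from hardness of approximation.

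The gap does become bounded when the dimension is fixed, as shown by {\sc Banakh}, {\sc Ciardo}, {\sc Kozik} and {\sc Tu{\l}owiecki} \cite{BCKT25}. A simple version of their covering argument, recalled in Remark~\ref{rem:net}, gives
\begin{equation}\label{eq:upper}
\chi\le k\cdot 25^{d}
\end{equation}
for every graph with a quantum $k$-coloring in dimension $d$. Hadamard graphs have $\chi$ exponential in $d$, but they need $k=d$ colors. We prove that the full exponential is already attained with a constant number of colors. We write $\alpha$ for the independence number and $\chi_f$ for the fractional chromatic number.

\begin{theorem}\label{thm:main}
There are absolute constants $k$, $C$ and $c>0$ with the following property. For every sufficiently large $d$ there is a graph with $n\le 2^{Cd^2\log d}$ vertices that has a quantum $k$-coloring in dimension at most $d$ and satisfies
\[
\chi\ge\chi_f\ge \frac{n}{\alpha}\ge 2^{cd}.
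\]
\end{theorem}

The bound on $n$ gives two consequences.

\begin{cor}\label{cor:spectral}
There are arbitrarily large graphs for which $\chi_q\le k$, all the bounds in (\ref{eq:bounds}) are at most $k$ for every $W$, and
\[
\chi_f\ge\exp\left(\Omega\left(\sqrt{\log n/\log\log n}\right)\right).
\]
\end{cor}

In a \emph{promise equality problem} \cite{BBLPS}, two players receive vertices of a graph that are either equal or adjacent, and must decide which is the case without error. For Hadamard graphs with $N$-bit vertices, the quantum cost is $O(\log N)$ and the deterministic cost is $\Omega(N)$ \cite{BCW98}. We obtain a separation between a constant and a power of $N$.

\begin{cor}\label{cor:comm}
For infinitely many $N$ there is a promise equality problem on $N$-bit inputs that can be solved exactly with one classical message of $O(1)$ bits and a shared state of $O(\log N)$ qubits, while every deterministic protocol sends $\Omega(\sqrt{N/\log N})$ bits.
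\end{cor}

Theorem~\ref{thm:main} follows from two results about the \emph{orthogonality graph} of a family of subspaces, in which two subspaces are adjacent when they are orthogonal. For suitable finite families of lines in $\R^D$, the theorems of {\sc Frankl} and {\sc Wilson} \cite{FW81} and of {\sc Frankl} and {\sc R\"odl} \cite{FR87} show that independent sets are exponentially small. We show that this persists for subspaces of dimension $r$ proportional to $D$, although adjacency now imposes $r^2$ equations instead of one.

\begin{theorem}\label{thm:subspaces}
There is an absolute positive integer $K$ such that the following holds for all large $r$ and $D=200Kr$. There is a family of at most $2^{O(D^2\log D)}$ subspaces of $\R^D$, each of dimension $r$, and a probability measure on this family, such that every independent set in the orthogonality graph has measure at most $2\cdot4^{-r}$.
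\end{theorem}

\begin{theorem}\label{thm:conversion}
For every $\eta\in(0,1)$ there is an integer $k$ such that the following holds for all large $D$. Given a probability measure on a finite family of $\eta D$-dimensional subspaces of $\C^D$, there is a subfamily of measure at least $1/2$ whose orthogonality graph has a quantum $k$-coloring in dimension $4kD$.
\end{theorem}

We do not optimize $k$, which is very large. In contrast to \cite{CM26}, we do not reach three colors, and our projectors at adjacent vertices need not commute.

Section~\ref{sec:conversion} proves Theorem~\ref{thm:conversion}. Section~\ref{sec:lattices} studies the lattice of integer vectors orthogonal to a random integer matrix. Section~\ref{sec:subspaces} proves Theorem~\ref{thm:subspaces} in three steps. First, we attach a polynomial of low degree to an independent set. Second, we bound from below the product of the values of a polynomial at two orthogonal real matrices. Third, we round these matrices to integer matrices that are still exactly orthogonal. Section~\ref{sec:limits} deduces Theorem~\ref{thm:main} and its corollaries.

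Throughout, $\dagger$ is the conjugate transpose, and $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Frobenius norms. The symbol $\avg$ denotes a uniform average over a finite index set.

\section{Conversion of subspaces into quantum colorings}\label{sec:conversion}

\subsection{Normalized orthogonal representations with unitary entries}

A normalized orthogonal representation assigns vectors with entries of modulus one to the vertices, so that adjacent vertices receive orthogonal vectors. The Fourier construction of \cite{CMNSW07} turns it into a quantum coloring. The construction still works when the entries are unitary matrices.

\begin{lemma}\label{lem:fourier}
Suppose that each vertex $v$ has unitary matrices $U_1(v),\ldots,U_k(v)$ of size $q$ such that
\begin{equation}\label{eq:flat}
\sum_{j=1}^k U_j(u)^\dagger U_j(v)=0\qquad\mbox{for all adjacent $u,v$}.
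\end{equation}
Then the graph has a quantum $k$-coloring in dimension $kq$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/k}$ and $J_{v,c}=k^{-1/2}\sum_j\zeta^{cj}e_j\otimes U_j(v)$, a map from $\C^q$ to $\C^k\otimes\C^q$. Since $J_{v,c}^\dagger J_{v,c'}=\delta_{cc'}I$, the projectors $P_{v,c}=J_{v,c}J_{v,c}^\dagger$ sum to the identity. For adjacent $u,v$, eq.~(\ref{eq:flat}) says that $J_{u,c}^\dagger J_{v,c}=0$.
\end{proof}

\subsection{Averaging a subspace to an exact multiple of the identity}

A bounded number of random conjugates of a projector average to a matrix that is nearly scalar. We need an exact scalar, and we correct the error with a quantum expander. By a theorem of {\sc Hastings} \cite{Hastings07}, there is an absolute constant $L$ such that for all large $D$ there are unitary matrices $h_1,\ldots,h_L$ of size $D$ with
\begin{equation}\label{eq:expander}
\Big\|\avg_j h_j^\dagger Rh_j\Big\|_2\le\tfrac12\|R\|_2\qquad\mbox{whenever }\tr R=0.
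\end{equation}
We need the corresponding statement in the trace norm.

\begin{lemma}\label{lem:poincare}
For every self-adjoint $H$ of size $D$ there is $\lambda\in\R$ with
\[
\|H-\lambda I\|_1\le 2^{12}\max_j\|H-h_j^\dagger Hh_j\|_1.
\]
\end{lemma}

\begin{proof}
Subtract a median eigenvalue $\lambda$. The positive and negative parts $H_\pm$ then have rank at most $D/2$. After scaling, and changing the sign if necessary, we may assume that $\|H\|_1=1$ and $\tr H_+\ge1/2$. Let $\epsilon$ be the maximum on the right. We may assume $\epsilon\le1$.

Fix $j$, put $H'=h_j^\dagger Hh_j$, and let $Q$ be the projector onto the range of $H_+$. From $\tr(QH')\ge\tr H_+-\epsilon$ and $\tr H'_+=\tr H_+$ we get
\[
\tr((I-Q)H'_+)+\tr(QH'_-)\le\epsilon.
\]
By Cauchy--Schwarz, $\|(I-Q)H'_+\|_1\le\sqrt\epsilon$, and so $\|H'_+-QH'_+Q\|_1\le2\sqrt\epsilon$. Moreover $QH'_+Q-H_+=Q(H'-H)Q+QH'_-Q$ has trace norm at most $2\epsilon$. Hence $\|H_+-H'_+\|_1\le4\sqrt\epsilon$.

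Put $R=H_+^{1/2}$. The {\sc Powers--St{\o}rmer} inequality \cite{PS70} states that $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$. It gives $\|R-h_j^\dagger Rh_j\|_2^2\le4\sqrt\epsilon$ for every $j$. By eq.~(\ref{eq:expander}), the traceless part $R_0$ of $R$ satisfies $\|R_0\|_2^2\le16\sqrt\epsilon$. On the other hand, $R$ has rank at most $D/2$, so $\|R_0\|_2^2=\tr R^2-(\tr R)^2/D\ge1/4$. Thus $\epsilon\ge2^{-12}$.
\end{proof}

\begin{lemma}\label{lem:balance}
For every $\eta\in(0,1)$ there is an integer $J$ such that, for all large $D$, there are random unitary matrices $u_1,\ldots,u_J$ on $\C^2\otimes\C^D$ with the following property. For each projector $P$ of rank $\eta D$ on $\C^D$, with probability at least $1/2$ there are matrices $M_j$ with
\[
0\le M_j\le u_j(I\otimes P)u_j^\dagger\qquad\mbox{and}\qquad\avg_j M_j=\frac\eta2 I.
\]
\end{lemma}

\begin{proof}
For each $\delta>0$ there is an integer $\ell(\delta)$ such that, for every size $q$, every $0\le S\le I$ of size $q$, and $\ell(\delta)$ independent Haar unitary matrices $g_a$,
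\begin{equation}\label{eq:twirl}
\Pr\Big[\,\big\|\avg_a g_aSg_a^\dagger-\tfrac{\tr S}{q}I\big\|\le\delta\,\Big]\ge\frac34.
\end{equation}
Indeed, by concentration on the sphere, the quadratic form of the difference at a fixed unit vector exceeds $\delta/2$ in absolute value with probability at most $2e^{-\Omega(\delta^2\ell q)}$. A union bound over a $1/4$-net of size $9^{2q}$ gives eq.~(\ref{eq:twirl}).

Take $\ell(\eta/2)$ Haar unitary matrices $g_a$ of size $D$, and put $Q_a=g_aPg_a^\dagger$. With probability at least $3/4$ we have $S:=\avg_aQ_a\ge(\eta/2)I$, and we assume this. Let $\mathcal W$ consist of the identity on $\C^2\otimes\C^D$ and the unitary matrices
\[
w_h=\frac1{\sqrt2}\begin{pmatrix}I&I\\h&-h\end{pmatrix},\qquad h\in\{I,h_1,\ldots,h_L\}.
\]
Let $\Pi$ run over the projectors $w\,\diag(Q_a,Q_b)\,w^\dagger$, indexed by $w\in\mathcal W$ and $a,b$. For self-adjoint $H$ put $\rho(H)=\avg_\Pi\|\Pi H\Pi\|_1$. We claim that
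\begin{equation}\label{eq:rho}
\rho(H)\ge c_1\min_{\lambda\in\R}\|H-\lambda I\|_1,
\end{equation}
where $c_1>0$ depends only on $\eta$.

For every matrix $X$ we have $\avg_{a,b}\|Q_aXQ_b\|_1\ge\|SXS\|_1\ge(\eta/2)^2\|X\|_1$. Put $t=4|\mathcal W|\eta^{-2}\rho(H)$. It follows that, for each $w\in\mathcal W$, the upper right block of $w^\dagger Hw$ has trace norm at most $t$. For $w=I$ this block is $H_{12}$, and for $w=w_h$ it is
\[
\tfrac12\big(H_{11}-H_{12}h+h^\dagger H_{21}-h^\dagger H_{22}h\big).
\]
Hence $\|H_{11}-h^\dagger H_{22}h\|_1\le4t$ for each $h$, and so $\|H_{22}-h_j^\dagger H_{22}h_j\|_1\le8t$. Lemma~\ref{lem:poincare} gives $\lambda$ with $\|H_{22}-\lambda I\|_1\le2^{15}t$. Adding up the four blocks, $\|H-\lambda I\|_1\le2^{17}t$. This proves eq.~(\ref{eq:rho}).

The function $\rho$ is the support function of the compact convex set
\[
\mathcal K=\Big\{\avg_\Pi Y_\Pi:-\Pi\le Y_\Pi\le\Pi\Big\}.
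\]
By eq.~(\ref{eq:rho}), $\mathcal K$ contains every traceless self-adjoint matrix of operator norm at most $c_1$.

Now take $\ell(c_1)$ further independent Haar unitary matrices $v_i$ of size $2D$. Let the $u_j$ be all the products $v_i\,w\,\diag(g_a,g_b)$. The projectors $P_j=u_j(I\otimes P)u_j^\dagger$ are then the matrices $v_i\Pi v_i^\dagger$. By eq.~(\ref{eq:twirl}), with conditional probability at least $3/4$ the traceless matrix $X=\eta I-\avg_jP_j$ has norm at most $c_1$. In that case $v_i^\dagger Xv_i\in\mathcal K$ for every $i$. Therefore $X=\avg_jY_j$ with $-P_j\le Y_j\le P_j$, and we take $M_j=(P_j+Y_j)/2$.
\end{proof}

\subsection{Proof of the conversion theorem}

\begin{proof}(Theorem~\ref{thm:conversion})
By averaging, we can fix $u_1,\ldots,u_J$ so that the conclusion of Lemma~\ref{lem:balance} holds on a subfamily of measure at least $1/2$. For a subspace $v$ in this subfamily, call the resulting matrices $M_j(v)$. For a parameter $\beta\in[0,\eta/2]$, define $2J$ unitary matrices
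\[
B_{j,\pm}(v)=\exp\Big(\pm i\arccos\Big(I-\frac{2\beta}{\eta}M_j(v)\Big)\Big).
\]
Write $\omega$ for the index $(j,\pm)$. The range of $B_\omega(v)-I$ lies in $u_j(\C^2\otimes v)$. Consequently,
\begin{equation}\label{eq:B}
\avg_\omega B_\omega(v)=(1-\beta)I,\qquad (B_\omega(v)-I)^\dagger(B_\omega(v')-I)=0\quad\mbox{if }v\perp v'.
\end{equation}

We adjoin another factor $\C^2$. For a projector $E$ on this factor, the matrix $C^E_\omega(v)=I+E\otimes(B_\omega(v)-I)$ is unitary. If $v\perp v'$, then eq.~(\ref{eq:B}) gives, for every $2\times2$ matrix $X$,
\[
\avg_\omega C^E_\omega(v)^\dagger(X\otimes I)C^E_\omega(v')=\Psi_E(X)\otimes I,\qquad\mbox{where }\Psi_E(X)=X-\beta(EX+XE).
\]
Given projectors $E_1,\ldots,E_t$, consider all the products
\[
U(v)=C^{E_1}_{\omega_1}(v)\cdots C^{E_t}_{\omega_t}(v)\,(\sigma\otimes I),
\]
where $\sigma$ is the identity or one of the three Pauli matrices. There are $k=4(2J)^t$ of them, and they have size $4D$. Averaging over $\omega_1,\ldots,\omega_t$ in this order, and then over $\sigma$, we obtain for $v\perp v'$
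\[
\avg U(v)^\dagger U(v')=\tfrac12\,\tau(\beta)\,I,\qquad\mbox{where }\tau(\beta)=\tr\,\Psi_{E_t}\circ\cdots\circ\Psi_{E_1}(I).
\]
The function $\tau$ is a real polynomial with $\tau(0)=2$. It is enough to choose $E_1,\ldots,E_t$, depending only on $\eta$, so that $\tau(\eta/2)<0$. We can then take $\beta$ to be a root of $\tau$ and apply Lemma~\ref{lem:fourier}.

So let $\beta=\eta/2$. The map $\Psi_E$ fixes the block $(I-E)X(I-E)$ and multiplies each other block by $1-\beta$ or $1-2\beta$. Hence its powers $\Psi_E^m$ converge to the map $X\mapsto(I-E)X(I-E)$. Let $X_0$ be the projector with all entries $1/2$, and let $E'=I-X_0$ and $E''=\diag(1,0)$. Then $\Psi_{E'}^m(I)\to X_0$, and
\[
\Psi_{E''}(X_0)=\frac12\begin{pmatrix}1-2\beta&1-\beta\\1-\beta&1\end{pmatrix}
\]
has determinant $-\beta^2/4<0$. Let $E'''$ project onto its positive eigenspace. The trace of $\Psi_{E'''}^m\circ\Psi_{E''}\circ\Psi_{E'}^m(I)$ converges to its negative eigenvalue, and so is negative for some $m$.
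\end{proof}

\section{Lattices orthogonal to random integer matrices}\label{sec:lattices}

\subsection{Parameters and regular matrices}

In this section and the next, $K\ge200$ is a large constant and
\[
s=Kr,\qquad D=200s,\qquad T=D^{1000},\qquad N=T^{0.99}+1.
\]
Note that $N$ is an odd integer. We assume that $r$ is large, and $o(1)$ refers to $r\to\infty$. A \emph{uniform} matrix has independent entries, each uniformly distributed on the $N$ integers of smallest absolute value.

For a real $m\times t$ matrix $Z$, let $Z^\perp$ be the orthogonal complement of its column space, and put
\[
\Delta(Z)=\det(Z^\dagger Z)^{1/2},\qquad\Lambda(Z)=\Z^m\cap Z^\perp.
\]
An integer matrix $Z$ is \emph{regular} if it has rank $t$ and every $b\in\Z^m$ at distance less than $T^{-1/2}$ from $Z\R^t$ belongs to $Z\Z^t$.

\begin{lemma}\label{lem:lattice}
Let $Z$ be a regular $m\times t$ matrix with $t<m\le D$.
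\begin{itemize}
\item[(a)] The map $Z^\dagger:\Z^m\to\Z^t$ is onto, and $\Lambda(Z)$ has covolume $\Delta(Z)$ in $Z^\perp$.
\item[(b)] Every point of $Z^\perp$ is within distance $DT^{1/2}$ of $\Lambda(Z)$.
\item[(c)] If $g$ is an isotropic Gaussian density on $Z^\perp$, with any center and with variance at least $T^2$, then $\sum_{x\in\Lambda(Z)}g(x)=(1\pm e^{-T})/\Delta(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Z\Z^t=Z\R^t\cap\Z^m$, the columns of $Z$ extend to a basis of $\Z^m$. Thus $Z^\dagger$ is onto, and the projection of $\Z^m$ to $Z^\perp$ has covolume $1/\Delta(Z)$. This projection is the dual lattice of $\Lambda(Z)$, which proves (a). By regularity, its nonzero vectors have length at least $T^{-1/2}$.

Part (b) follows from the transference theorem of {\sc Banaszczyk} \cite{Banaszczyk93}: the covering radius of a lattice times the minimum distance of its dual is at most half the rank.

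For (c), Poisson summation bounds the relative error by $\sum e^{-2\pi^2T^2|y|^2}$, summed over nonzero dual vectors $y$. At most $(2j+3)^D$ dual vectors have length at most $(j+1)T^{-1/2}$. So the error is at most $\sum_{j\ge1}(2j+3)^De^{-2\pi^2Tj^2}\le e^{-T}$.
\end{proof}

The estimate in (c) also holds for the lattice $\Z\subset\R$, with the same proof.

\subsection{Perturbed matrices are regular}

The proof of the next lemma separates arithmetically structured coefficient vectors from the others, in the spirit of {\sc Rudelson} and {\sc Vershynin} \cite{RV08}.

\begin{lemma}\label{lem:regular}
Let $s\le m\le D$ and $t\le m/100$. Let $Z_0$ be an integer $m\times t$ matrix with $\|Z_0\|\le T^{1.005}$, and let $U$ be a uniform $m\times t$ matrix. Then $Z=Z_0+U$ is regular with probability at least $1-2^{-m/2}$.
\end{lemma}

\begin{proof}
We always have $\|Z\|\le T^{1.01}$ and $t\le T^{0.001}$. Write $\|x\|_\Z$ for the distance from $x\in\R$ to the nearest integer, and put $Q=T^{0.1}$ and $\tau=T^{-1.2}$.

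Let $p\le N$ be prime. An entry of $Z$ lies in a given class modulo $p$ with probability at most $\min(2/p,1/p+1/N)\le p^{-0.9}$. Hence $Z$ has rank $t$ modulo every prime $p\le N$, except with probability at most $\sum_pp^{t-0.9m}\le2^{-0.7m}$. Suppose that $Z$ has this property but is not regular. Then there are $a\in[0,1)^t$ and $b\in\Z^m\setminus Z\Z^t$ with $|Za-b|<T^{-1/2}$.

We claim that there is $y\in\Z^t$ with
\begin{equation}\label{eq:direction}
\|y\|_\infty\le Q^2\qquad\mbox{and}\qquad\tau\le\|y\cdot a\|_\Z\le2/Q.
\end{equation}
By Dirichlet's theorem, for each $j$ there is an integer $1\le q_j\le Q$ with $\|q_ja_j\|_\Z\le1/Q$. If one of these distances is at least $\tau$, take $y=q_je_j$. Otherwise $\|a-a^0\|_\infty<\tau$ for a rational vector $a^0$ whose coordinates have denominators at most $Q$. Let $\ell$ be their least common denominator.

If $\ell\le Q$, then the integer vector $\ell b-Z(\ell a^0)$ has length at most $Q(T^{-1/2}+T^{1.011}\tau)<1$. So $b=Za^0$, and $\ell>1$ by the choice of $b$. For a prime $p$ dividing $\ell$, the vector $\ell a^0$ is then a nonzero element of the kernel of $Z$ modulo $p$, a contradiction. Thus $\ell>Q$. Adding the coordinates one at a time, we find a set of coordinates of $a^0$ whose least common denominator $\ell'$ lies in $(Q,Q^2]$. There is an integer vector $y$ with entries in $[0,\ell')$ such that $y\cdot a^0\equiv1/\ell'$ modulo $1$. Since $|y\cdot(a-a^0)|\le tQ^2\tau\le Q^{-2}/2$, it satisfies eq.~(\ref{eq:direction}).

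Let $a'$ be a nearest point to $a$ in the grid $T^{-2}\Z^t\cap[0,1]^t$, which has at most $T^{3t}$ points. Then $\theta:=\|y\cdot a'\|_\Z$ lies in $[\tau/2,3/Q]$, and
\begin{equation}\label{eq:row}
\|z\cdot a'\|_\Z\le2T^{-1/2}\qquad\mbox{for every row $z$ of $Z$}.
\end{equation}
Now fix a grid point $a'$ for which some $y\in\Z^t$ has $\|y\|_\infty\le Q^2$ and $\theta\in[\tau/2,3/Q]$, and fix such a $y$. A row $z$ is uniform on a discrete cube of side $N$. This cube splits into at most $tQ^2N^{t-1}$ maximal arithmetic progressions with difference $y$. A progression with $M$ terms contains at most $(M\theta+2)(4T^{-1/2}/\theta+1)$ points satisfying the inequality in eq.~(\ref{eq:row}). So a given row satisfies it with probability at most
\[
4T^{-1/2}+\theta+\frac{tQ^2}{N}\Big(\frac{8T^{-1/2}}{\theta}+2\Big)\le T^{-0.08}.
\]
The rows are independent. The total probability that $Z$ is not regular is therefore at most $2^{-0.7m}+T^{3t-0.08m}\le2^{-m/2}$.
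\end{proof}

\section{Families of subspaces without an orthogonal pair}\label{sec:subspaces}

Let $\varphi$ be the density of a $D\times s$ matrix with independent centered Gaussian entries of variance $T^2$. Let $\gamma$ be the probability measure on $\Z^{D\times s}$ proportional to $\varphi$, so that $\gamma(Z)=(1+o(1))\varphi(Z)$ uniformly in $Z$. Our subspaces are the column spaces of the matrices
\[
X=ZV,
\]
where $Z$ has law $\gamma$ and $V$ is an independent uniform $s\times r$ matrix. For a set $\mathcal S\subset\Z^{D\times r}$ put
\[
f(Z)=\Pr_V[ZV\in\mathcal S].
\]
If $\mathcal S$ contains no orthogonal pair, then $f(Z)f(Y)=0$ whenever $Z^\dagger Y=0$. We show that this forces $\E_\gamma f$ to be exponentially small.

We use the following standard facts. Let $M$ be an $m\times t$ matrix, $m\ge t$, with independent, identically distributed centered entries of variance $1$. If the entries are Gaussian, its singular values lie in $\sqrt m\pm2\sqrt t$, except with probability $2e^{-t/2}$. If the entries are bounded by $2$, they lie in $\sqrt m\pm(O(\sqrt t)+x)$, except with probability $2e^{-\Omega(x^2)}$ \cite[Corollary 5.35 and Theorem 5.39]{Vershynin12}. A polynomial $p$ of degree at most $r$ in Gaussian variables satisfies $\E p^4\le9^r(\E p^2)^2$. Finally, suppose that $u,u'$ are jointly Gaussian with canonical correlations at most $\rho$, and that $g(u)$ is orthogonal to all polynomials in $u$ of degree at most $r$. Then, by {\sc Mehler}'s formula,
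\begin{equation}\label{eq:mehler}
|\E\, g(u)g'(u')|\le\rho^{r+1}\big(\E g(u)^2\,\E g'(u')^2\big)^{1/2}
\end{equation}
for every $g'$. See \cite[Chapters 4 and 5]{Janson97} for the last two facts.

\subsection{Approximation by a polynomial}

Averaging over a random subspace damps components of high degree. This principle was used on the sphere by {\sc Klartag} and {\sc Regev} \cite{KR11}. To apply it to integer matrices, we compute the law of a linear image of a discrete Gaussian as in \cite{AGHS13}.

\begin{lemma}\label{lem:approx}
If $K$ is large enough, then for every $\mathcal S$ there is a real polynomial $p$ of degree at most $r$ in the entries of $Z$ with $\E_\gamma(f-p)^2\le2^{-20r}$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-30}$ and $\epsilon=e^{-T/2}$. Let $\sigma^2$ be $s$ times the variance of an entry of $V$. Call a pair $(V,V')$ \emph{nice} if the $s\times2r$ matrix $\bar V=(V\ V')$ is regular and its singular values lie in $(1\pm\delta)\sigma$. By Lemma~\ref{lem:regular} and the singular value estimate, two independent uniform matrices fail to form a nice pair with probability at most $2^{-21r}$, provided $K$ is large enough.

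Fix a nice pair. A fiber of the map $\bar V^\dagger:\Z^s\to\Z^{2r}$ is a coset of $\Lambda(\bar V)$. We sum the Gaussian weights over a fiber, using Lemma~\ref{lem:lattice}(a) and (c). This shows that the probability of $(ZV,ZV')=(X,X')$ is $1\pm\epsilon$ times the density at $(X,X')$ of a centered Gaussian matrix whose independent rows have covariance $\Sigma=T^2\bar V^\dagger\bar V$.

Write $\Sigma=vI+\Sigma'$ with $v=T^2\sigma^2/2$. The eigenvalues of $\Sigma'$ lie in $(1\pm5\delta)v$. Let $(u,u')$ be a centered Gaussian pair of $D\times r$ matrices whose independent joint rows have covariance $\Sigma'$. The canonical correlations of $u$ and $u'$ are at most $10\delta$. Let $\psi$ be the centered isotropic Gaussian density of variance $v$ on $\R^{D\times r}$. Then
\begin{equation}\label{eq:joint}
\Pr[ZV=X,\ ZV'=X']=(1\pm\epsilon)\,\E\,\psi(X-u)\psi(X'-u'),
\end{equation}
and $\sum_{X\in\Z^{D\times r}}\psi(X-u)=1\pm\epsilon$ for every $u$. The function $\varphi_V(X)=\E\,\psi(X-u)$ is the Gaussian density with row covariance $T^2V^\dagger V$, so it depends only on $V$.

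If $V$ belongs to some nice pair, let $p_V$ be the orthogonal projection of $1_{\mathcal S}$ onto the polynomials of degree at most $r$, in the space $\ell^2(\Z^{D\times r})$ with weights $\varphi_V$. Otherwise let $p_V=0$. Put $h_V=1_{\mathcal S}-p_V$ and $p(Z)=\E_V\,p_V(ZV)$. In the first case $\sum_Xh_V(X)^2\varphi_V(X)\le1+\epsilon$. Summing eq.~(\ref{eq:joint}) over $X'$ then gives $\E_\gamma h_V(ZV)^2\le2$, which is trivially true in the second case too. We have
\begin{equation}\label{eq:second}
\E_\gamma(f-p)^2=\E_{V,V'}\,\E_\gamma\,h_V(ZV)h_{V'}(ZV').
\end{equation}

For a nice pair, put $g(u)=\sum_Xh_V(X)\psi(X-u)$, and define $g'$ from $h_{V'}$ in the same way. By Cauchy--Schwarz, $\E g(u)^2\le2$ and $\E g'(u')^2\le2$. If $q$ is a polynomial of degree at most $r$, then so is
\[
X\mapsto\frac{\E\,q(u)\psi(X-u)}{\varphi_V(X)},
\]
because it is the conditional expectation of $q(u)$ given a variable that is jointly Gaussian with $u$. Hence $\E\,g(u)q(u)=0$. By eqs.~(\ref{eq:joint}) and (\ref{eq:mehler}),
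\[
|\E_\gamma\,h_V(ZV)h_{V'}(ZV')|\le|\E\,g(u)g'(u')|+4\epsilon\le2(10\delta)^{r+1}+4\epsilon.
\]
For all other pairs the left side is at most $2$. The lemma now follows from eq.~(\ref{eq:second}).
\end{proof}

\subsection{Values of a polynomial at two orthogonal matrices}

Let $(O_1\ O_2)$ be a Haar random $D\times2s$ real matrix with orthonormal columns, split into two blocks of $s$ columns. Let $S$ and $S'$ be independent of it and of each other, each distributed as $(M^\dagger M)^{1/2}$, where $M$ has density $\varphi$. Put
\begin{equation}\label{eq:pair}
\tZ=O_1S,\qquad\tY=O_2S'.
\end{equation}
Both matrices have density $\varphi$, and $\tZ^\dagger\tY=0$.

\begin{lemma}\label{lem:circle}
Every polynomial $p$ of degree at most $r$ satisfies
\[
\big(\E|p(\tZ)|\big)^2\le16^r\,\E|p(\tZ)p(\tY)|.
\]
\end{lemma}

\begin{proof}
For a trigonometric polynomial $g$, let $\mathcal M(g)=\exp(\frac1{2\pi}\int_0^{2\pi}\log|g|)$ be its {\sc Mahler} measure. It is multiplicative, invariant under translation, and at most the mean of $|g|$. If $g$ has degree at most $r$, then $|g(\theta)|=|a|\prod_j|e^{i\theta}-z_j|$ with at most $2r$ factors. By Jensen's formula $\mathcal M(g)=|a|\prod_j\max(1,|z_j|)$, and so $|g(0)|\le4^r\mathcal M(g)$.

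Put $O(\theta)=O_1\cos\theta+O_2\sin\theta$. Applying these facts to $p(O(\theta)S)$ and $p(O(\theta)S')$ gives
\[
|p(O_1S)\,p(O_1S')|\le\frac{16^r}{2\pi}\int_0^{2\pi}|p(O(\theta)S)\,p(O(\theta+\pi/2)S')|\,d\theta.
\]
For each $\theta$, the pair $(O(\theta),O(\theta+\pi/2))$ has the same law as $(O_1,O_2)$. So the right side has expectation $16^r\,\E|p(\tZ)p(\tY)|$. The left side has expectation $\E_{O_1}(\E_S|p(O_1S)|)^2\ge(\E|p(\tZ)|)^2$.
\end{proof}

\subsection{Rounding to orthogonal integer matrices}

We first record that a polynomial of moderate degree hardly notices rounding.

\begin{lemma}\label{lem:cube}
Let $q$ be a polynomial of degree at most $D^2$ in at most $D^2$ variables, and let $\mathcal Q$ be an axis-parallel cube of side $T^{0.9}$. Then, uniformly in $q$ and $\mathcal Q$,
\[
\int_{\mathcal Q}\sup_{|y|\le T^{0.6}}|q(x+y)-q(x)|\,dx\le o(1)\int_{\mathcal Q}|q(x)|\,dx.
\]
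\end{lemma}

\begin{proof}
The Markov inequality in $L^1$ \cite{HST37} states that $\int_0^1|g'|\le C_0(\deg g)^2\int_0^1|g|$ for polynomials in one variable, with $C_0$ absolute. So each partial derivative multiplies the $L^1(\mathcal Q)$ norm by at most $C_0D^4T^{-0.9}$. By Taylor's formula, the inequality holds with the factor $\exp(C_0D^6T^{-0.3})-1=o(1)$.
\end{proof}

\begin{lemma}\label{lem:round}
The pair in eq.~(\ref{eq:pair}) can be defined on a probability space together with an event $\mathcal E$ and integer $D\times s$ matrices $Z,Y$, defined on $\mathcal E$, such that:
\begin{itemize}
\item[(a)] $Z^\dagger Y=0$ on $\mathcal E$, and $\Pr[\mathcal E]\ge1-e^{-c_0s}$ for an absolute constant $c_0>0$;
\item[(b)] $\Pr[\mathcal E,Z=z]\le2\gamma(z)$ and $\Pr[\mathcal E,Y=z]\le2\gamma(z)$ for every $z$;
\item[(c)] every polynomial $p$ of degree at most $r$ satisfies
\[
\E\,1_{\mathcal E}\,|p(Z)p(Y)-p(\tZ)p(\tY)|\le\tfrac12\,\E|p(\tZ)p(\tY)|.
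\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=D/2=100s$. The \emph{halves} $z_1,z_2$ of a $D\times s$ matrix $z$ consist of its first and last $m$ rows. Call $z$ \emph{$t$-conditioned} if all singular values of both halves lie in $[T\sqrt D/t,\,tT\sqrt D]$. Call $z$ \emph{good} if it is integral and $4$-conditioned, and both halves are regular.

A good matrix is regular. Indeed, if $|za-b|<T^{-1/2}$ with $b$ integral, then $b_1=z_1a'$ for some integral $a'$. Hence $|z_2(a-a')|\le16|z_1(a-a')|<16T^{-1/2}$, and so $b_2=z_2a'$.

\medskip\noindent\emph{The probability space.}
Put $F(y)=\varphi(y)\Delta(y)^s$. For $z$ of rank $s$, let $P_z$ be the projector onto $z^\perp$, and let $\kappa$ be the integral of $F$ over the space $(z^\perp)^s$ of matrices with columns in $z^\perp$. By rotation invariance, $\kappa$ does not depend on $z$. Let $x=(\tZ,H)$ be a pair of real $D\times s$ matrices with density $w(z,h)$ proportional to $\varphi(z)\varphi(h)\Delta(P_zh)^s$, and put $\tY=P_{\tZ}H$.

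Then $\tZ$ has density $\varphi$. Given $\tZ$, the matrix $\tY$ has density $F/\kappa$ on $(\tZ^\perp)^s$. This density is invariant under the orthogonal group of $\tZ^\perp$. The factor $\Delta^s$ changes the law of $\tY^\dagger\tY$ from the Wishart law with $D-s$ degrees of freedom to that with $D$ degrees of freedom. So $(\tZ,\tY)$ has the law in eq.~(\ref{eq:pair}).

Let $\Omega_t$ be the set of $(z,h)$ such that $z$ and $P_zh$ are $t$-conditioned and $\|h\|\le tT\sqrt D$. The Gaussian singular value estimate gives
\begin{equation}\label{eq:omega}
\Pr[x\notin\Omega_3]=O(e^{-s/2}).
\end{equation}
For $\tZ$ it applies directly to the two halves. For $\tY=O_2S'$, write $O_2=M(M^\dagger M)^{-1/2}$, where $M$ has standard Gaussian columns in $\tZ^\perp$. This space has dimension $199s$ and contains, for each half, a subspace of dimension $99s$ supported on that half. So, outside the exceptional event, the halves of $O_2$ have singular values between $(\sqrt{99}-2)/(\sqrt{199}+2)>0.49$ and $1$, and those of $S'$ lie in $(1\pm0.15)T\sqrt D$. Finally, given $\tZ$, the matrix $H-\tY$ has Gaussian columns in an $s$-dimensional space, and its norm is at most $3T\sqrt s$ outside the exceptional event.

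On $6$-conditioned matrices, the gradients of $\log\varphi$ and $s\log\Delta$ have norm $O(D/T)$. On $\Omega_6$, the map $(z,h)\mapsto P_zh$ has derivative of norm $O(1)$. This gives the following \emph{stability} property for $3\le t\le5$. A displacement of Frobenius norm at most $T^{0.995}$ takes a $t$-conditioned matrix to a $(t+1)$-conditioned one, and changes $\varphi$, $F$ and $\Delta^{2r}$ by factors $1+o(1)$. Likewise, it takes $\Omega_t$ into $\Omega_{t+1}$ and changes $w$ by a factor $1+o(1)$.

\medskip\noindent\emph{The rounding.}
Suppose that $x\in\Omega_3$. Let $Z$ be the integer matrix nearest to $\tZ$. If $Z$ is good, let $Y$ be the point of the lattice $\Lambda(Z)^s$ nearest to $P_ZH$, and put $H^*=H+Y-P_ZH$. Then $P_ZH^*=Y$. By Lemma~\ref{lem:lattice}(b), the point $x^*=(Z,H^*)$ is within distance $T^{0.6}$ of $x$. In particular $Y$ is $4$-conditioned. Let $\mathcal E$ be the event that $x\in\Omega_3$ and both $Z$ and $Y$ are good.

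For good $z$, the Voronoi cells of $\Lambda(z)^s$ have volume $\Delta(z)^s$ and diameter at most $T^{0.6}$. Integrating $F$ over these cells and using stability gives
\begin{equation}\label{eq:sum}
\Delta(z)^s\sum_{\substack{y\in\Lambda(z)^s\\ y\ 5\text{-conditioned}}}F(y)\le(1+o(1))\kappa.
\end{equation}
Also by stability, $\Pr[x\in\Omega_3,Z=z]\le(1+o(1))\varphi(z)$ for every $z$. For good $z$, we may replace $w(\tZ,H)$ by $w(z,H)$ on this event and then integrate over the cell of $y\in\Lambda(z)^s$. This gives
\begin{equation}\label{eq:symmetric}
\Pr[x\in\Omega_3,Z=z,Y=y]\le(1+o(1))\,\varphi(z)\,\frac{\Delta(z)^sF(y)}{\kappa}=(1+o(1))\frac{F(z)F(y)}{\kappa}.
\end{equation}
The last expression is symmetric in $z$ and $y$. For good $y$, sum it over all good $z\in\Lambda(y)^s$ and use eq.~(\ref{eq:sum}) with the roles exchanged. We get $\Pr[\mathcal E,Y=y]\le(1+o(1))\varphi(y)$. This proves (b).

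\medskip\noindent\emph{Proof of (a).}
Fix a good $z$, and let $U$ be a uniform $m\times s$ matrix. There is a matrix $\widehat U\in\Lambda(z)^s$ with first half $U$ and $\|\widehat U\|_2\le T^{0.995}$. To see this, take a column $u$ of $U$. The equation $z_2^\dagger u'=-z_1^\dagger u$ has a real solution of length at most $16|u|$. By Lemma~\ref{lem:lattice}(a) and (b), it has an integer solution within distance $DT^{1/2}$ of that one.

For $4$-conditioned $y\in\Lambda(z)^s$, the matrix $y'=y-\widehat U$ is $5$-conditioned and $F(y)=(1+o(1))F(y')$. Averaging over $U$,
\[
\sum_{\substack{y\ 4\text{-conditioned}\\ y_1\text{ not regular}}}F(y)\le(1+o(1))\sum_{y'\ 5\text{-conditioned}}F(y')\,\Pr_U[\,y'_1+U\mbox{ is not regular}\,],
\]
where both sums are over $\Lambda(z)^s$. By Lemma~\ref{lem:regular}, each probability on the right is at most $2^{-m/2}$. The same holds for the second half. By eqs.~(\ref{eq:sum}) and (\ref{eq:symmetric}), the probability that $x\in\Omega_3$ and $Z$ is good but $Y$ is not good is $O(2^{-m/2})$.

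The same argument applies with $\varphi$ and $\Z^{D\times s}$ in place of $F$ and $\Lambda(z)^s$, extending $U$ by zeros. It shows that the probability that $x\in\Omega_3$ and $Z$ is not good is $O(2^{-m/2})$. Together with eq.~(\ref{eq:omega}), this proves (a).

\medskip\noindent\emph{Proof of (c).}
Put $a(z,h)=p(z)p(P_zh)$. Then $a(x)=p(\tZ)p(\tY)$, and $a(x^*)=p(Z)p(Y)$ on $\mathcal E$. The entries of $\Delta(z)^2P_z$ are polynomials of degree $2s$. So $q(z,h)=\Delta(z)^{2r}a(z,h)$ is a polynomial of degree at most $r(2s+2)\le D^2$.

Tile the space of pairs $(z,h)$ by cubes of side $T^{0.9}$, and let $\mathcal Q$ be a cube meeting $\Omega_3$. By stability, $w$ and $\Delta(z)^{2r}$ are constant up to factors $1+o(1)$ on the $T^{0.6}$-neighborhood of $\mathcal Q$. Lemma~\ref{lem:cube} therefore gives
\[
\int_{\mathcal Q}1_{\mathcal E}\,|a(x^*)-a(x)|\,w(x)\,dx\le o(1)\int_{\mathcal Q}|a(x)|\,w(x)\,dx.
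\]
Summing over these cubes proves (c).
\end{proof}

\subsection{Proof of the subspace theorem}

\begin{proof}(Theorem~\ref{thm:subspaces})
Let $\mathcal S\subset\Z^{D\times r}$ contain no $X,X'$ with $X^\dagger X'=0$. We show that
\begin{equation}\label{eq:goal}
\Pr[ZV\in\mathcal S]=\E_\gamma f\le4^{-r}.
\end{equation}
Let $p$ be the polynomial from Lemma~\ref{lem:approx}.

We first compare discrete and continuous moments. Let $\mathrm{He}_j$ be the normalized Hermite polynomial of degree $j$, where $1\le j\le2r$. The product of $\mathrm{He}_j(x/T)$ with the Gaussian density of variance $T^2$ has Fourier transform $(-2\pi iT\xi)^je^{-2\pi^2T^2\xi^2}/\sqrt{j!}$. By Poisson summation, its sum over $\Z$ is at most $e^{-T^2}$ in absolute value. A polynomial $q$ of degree at most $2r$ on $\R^{D\times s}$ is a combination of at most $D^{4r}$ products of Hermite polynomials. Hence
\[
|\E_\gamma q-\E q(\tZ)|\le e^{-T}\big(\E q(\tZ)^2\big)^{1/2}.
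\]
We apply this to $q=p^2$, using $\E p(\tZ)^4\le9^r(\E p(\tZ)^2)^2$ and $\E_\gamma p^2\le2$, and then to $q=p$. The result is
\begin{equation}\label{eq:moments}
\E p(\tZ)^2\le4,\qquad\E p(\tZ)^4\le16\cdot9^r,\qquad\E_\gamma f\le\E|p(\tZ)|+2\cdot2^{-10r}.
\end{equation}

Now take $\mathcal E$, $Z$ and $Y$ from Lemma~\ref{lem:round}. On $\mathcal E$ we have $f(Z)f(Y)=0$, and so
\[
p(Z)p(Y)=(p-f)(Z)\,p(Y)+f(Z)\,(p-f)(Y).
\]
By Lemma~\ref{lem:round}(b) and Cauchy--Schwarz, $\E\,1_{\mathcal E}|p(Z)p(Y)|\le6\cdot2^{-10r}$. Put $\mathcal I=\E|p(\tZ)p(\tY)|$. We use Lemma~\ref{lem:round}(c) on $\mathcal E$, and H\"older's inequality with eq.~(\ref{eq:moments}) on its complement:
\[
\mathcal I\le6\cdot2^{-10r}+\tfrac12\mathcal I+4\cdot3^r\,e^{-c_0Kr/2}.
\]
If $K$ is large enough, this gives $\mathcal I\le2^{-9r}$. Lemma~\ref{lem:circle} yields $\E|p(\tZ)|\le2^{-5r/2}$, and eq.~(\ref{eq:goal}) follows from eq.~(\ref{eq:moments}).

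With probability $1-o(1)$, the matrix $X=ZV$ has rank $r$ and entries of absolute value at most $T^3$. Condition on this event and take the law of the column space of $X$. It is supported on at most $(2T^3+1)^{Dr}=2^{O(D^2\log D)}$ subspaces. By eq.~(\ref{eq:goal}), every independent set has measure at most $2\cdot4^{-r}$.
\end{proof}

\section{Limits of the spectral bounds}\label{sec:limits}

\subsection{The graphs}

\begin{proof}(Theorem~\ref{thm:main})
Take $K$ from Theorem~\ref{thm:subspaces}, and take $k$ from Theorem~\ref{thm:conversion} with $\eta=1/(200K)$. Given a large $d$, put $r=\lfloor d/(800kK)\rfloor$ and $D=200Kr$. Complexify the subspaces of Theorem~\ref{thm:subspaces} and pass to the subfamily given by Theorem~\ref{thm:conversion}. Its orthogonality graph has $n_0\le2^{O(D^2\log D)}$ vertices and a quantum $k$-coloring in dimension $4kD\le d$. In the conditional measure $\nu$ on this subfamily, every independent set has measure at most $4\cdot4^{-r}$.

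Replace each vertex $v$ by $\lceil4^rn_0\,\nu(v)\rceil$ pairwise non-adjacent copies, joining copies of adjacent vertices. Giving each copy the projectors of $v$ preserves the quantum coloring. The new graph has $4^rn_0\le n\le2\cdot4^rn_0$ and $\alpha\le4n_0+n_0$. Thus $n/\alpha\ge4^r/5\ge2^r$.
\end{proof}

\begin{remark}\label{rem:net}
The dependence on $d$ cannot be improved beyond the value of $c$. Given a quantum $k$-coloring in dimension $d$, choose for each $v$ a color $c(v)$ and a unit vector $x_v$ in the range of $P_{v,c(v)}$. Label $v$ by $c(v)$ and by a point nearest to $x_v$ in a fixed $1/2$-net of the unit sphere of size at most $5^{2d}$. If $u$ and $v$ have the same label, then $|x_u-x_v|\le1$. So these vectors are not orthogonal, and $u$ and $v$ are not adjacent. This proves eq.~(\ref{eq:upper}).
\end{remark}

\subsection{Spectral bounds and communication}

\begin{proof}(Corollary~\ref{cor:spectral})
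For the graphs of Theorem~\ref{thm:main} we have $2^{cd}\le n\le2^{Cd^2\log d}$, and hence $d=\Omega(\sqrt{\log n/\log\log n})$. The second and third expressions in (\ref{eq:bounds}) are at most $\chi_q$ for every $W$ by \cite{EW19}.

For the first, we follow \cite{WE13}. Let $\mathbf U_j$ be the block diagonal matrix whose blocks are the unitary matrices $U_j(v)$ from the proof of Theorem~\ref{thm:conversion}, and put $B=(W*A)\otimes I_{4D}$. Eq.~(\ref{eq:flat}) says that
\[
\sum_{j=1}^k\mathbf U_j^\dagger B\,\mathbf U_j=0.
\]
So $B$ is a sum of $k-1$ unitary conjugates of $-B$. The sum of the $4Dm$ largest eigenvalues of a self-adjoint matrix is subadditive. Therefore $\sum_{i=1}^m\mu_i\le-(k-1)\sum_{i=1}^m\mu_{n-i+1}$.
\end{proof}

\begin{proof}(Corollary~\ref{cor:comm})
Use the same graphs, with $N=\lceil\log_2n\rceil$. The players share a maximally entangled state of local dimension at most $d=O(N)$. On input $u$, the first player measures with the projectors $P_{u,c}$ and sends the outcome. On input $v$, the second measures with the complex conjugates of the projectors $P_{v,c}$. The outcomes always agree if $u=v$, and never agree if $u$ and $v$ are adjacent.

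In a deterministic protocol, if $(u,u)$ and $(v,v)$ produce the same transcript, then so does $(u,v)$. So in a correct protocol the transcripts of the inputs $(v,v)$ form a proper coloring. Some transcript therefore has length $\Omega(d)=\Omega(\sqrt{N/\log N})$.
\end{proof}

\section{Conclusions}

For every sufficiently large constant $k$, the largest chromatic number of a graph with a quantum $k$-coloring in dimension at most $d$ is $2^{\Theta(d)}$. The graphs attaining this order have no large independent sets. Nevertheless, after tensoring with an identity matrix, a constant number of unitary conjugations converts every weighted adjacency matrix of such a graph into zero.

We have not determined the largest gap in terms of the number of vertices. A graph with $\chi_q\le k$ is vector $k$-colorable \cite{MR16}, and so has $\chi\le n^{1-3/(k+1)+o(1)}$ \cite{KMS98}. For the vector chromatic number a polynomial gap does occur \cite{FLS04}. The main remaining question is whether bounded $\chi_q$ allows $\chi\ge n^{\Omega(1)}$. The square root in Corollary~\ref{cor:spectral} is intrinsic to our construction, since a subspace has about $D^2$ parameters while $\log\chi=O(D)$.

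It would also be interesting to know whether Theorem~\ref{thm:main} holds with $k=3$.

\end{document}
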